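\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{clm}{Claim}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Db}{D^{\mathrm b}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
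\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\lambda}

\title{Tilting bundles on $T^*\Gr(2,N)$ via spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tseu's theorem, which describes a tilting bundle on the cotangent bundle of the Grassmannian of 2-planes. We identify the iterated extensions in that theorem with spinor bundles, that is, with cokernels of Clifford multiplication. The vanishing of higher extensions is then read off from the weights of one free resolution. The derived equivalence for the stratified Mukai flop, on which the original proof depends, is not used.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\bC$. We write $W=\bC^N$, $G=\GL(W)$, $\Gr=\Gr(2,W)$ and $X=T^*\Gr$. On both $\Gr$ and $X$, the tautological subbundle is $V$, its determinant is $L$, and $Q=W/V$ is the quotient bundle, of rank $n=N-2$.

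\subsection{Background}
\begin{defn}
A vector bundle $\cE$ on a smooth variety is \emph{tilting} if $\Ext^{>0}(\cE,\cE)=0$ and every bounded complex of coherent sheaves can be built from $\cE$ by shifts, cones and direct summands.
\end{defn}

Kaledin \cite{Kal} obtained tilting bundles on symplectic resolutions by quantizing in positive characteristic, and Webster \cite{Web} made this construction explicit for Coulomb branches. Expressing the summands through tautological bundles is a further problem. On $T^*\mathbb P^{N-1}$ one can pull back Beilinson's line bundles; see \cite{Hara}. The pullback of Kapranov's collection \cite{Kap}, however, has higher extensions already on $T^*\Gr(2,4)$ \cite{Kaw}. That variety was treated by Toda and Uehara \cite{TU} and by Suter and Webster \cite{SuW}.

For all $N$, Tseu \cite{Tseu} repaired Kapranov's collection by replacing $N-1$ of its members with iterated extensions. That proof, the only one we know for general $N$, lists the nonzero higher extensions between graded pieces and cancels them in long exact sequences. About half of the required groups are first moved across the stratified Mukai flop by the equivalence of Cautis, Kamnitzer and Licata \cite{CKL}. This requires the image of every summand under the equivalence, which is found by a long computation with Rickard complexes and Lascoux resolutions \cite[\S\S4.1, 4.4]{Tseu}.

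\subsection{Example}
Take $N=4$. A point of $X$ is a plane $V\subset W$ with a map $b\colon W\to V$ that vanishes on $V$. One of Tseu's bundles is a nonsplit extension $0\to L\to\cE_1\to\det Q\to0$. It can be written down without choosing an extension class:
\[
0\longrightarrow\Sym^2V\longrightarrow V\otimes W\longrightarrow L\oplus\ext2W\longrightarrow\cE_1\longrightarrow0,
\qquad v\otimes w\longmapsto\bigl(v\wedge b(w),\,v\wedge w\bigr).
\]
The middle map is the sum of a contraction and an exterior product, so it is a Clifford multiplication. The reason is that $v\mapsto(v,\,v\wedge b(-))$ makes $V$ an isotropic subbundle of $W\oplus\Hom(W,L)$, which carries an $L$-valued quadratic form. This holds for every $N$, and all of Tseu's extensions turn out to be twists of the two associated half-spinor bundles.

\subsection{Main results}
We reprove the following theorem.

\begin{thm}[{\cite[Theorems 1.2 and 3.1]{Tseu}}]\label{thm:main}
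Let $N\ge2$. The $\binom N2$ vector bundles below are $G\times\bC^\times$-equivariant and indecomposable, and their direct sum $\cE$ is a tilting bundle on $X$.
\begin{enumerate}
\item[(i)] $\cE_\la=\bS^\la V$, where $-1\le\la_2\le\la_1\le N-4$.
\item[(ii)] $\cE_k$, where $-1\le k\le N-3$. This is the convolution of the complex
\[
\cV_{k,-n_k^-}[-n_k^+-n_k^-]\longrightarrow\cdots\longrightarrow\cV_{k,i}[i-n_k^+]\longrightarrow\cdots\longrightarrow\cV_{k,n_k^+},
\]
with $\cV_{k,i}=L^{k+i}\otimes\ext{N-3-k-2i}Q$, $n_k^+=\lfloor(N-3-k)/2\rfloor$ and $n_k^-=\lfloor(k+1)/2\rfloor$.
\end{enumerate}
In (ii), each differential is a nonzero $G$-invariant class in $\Ext^1(\cV_{k,i},\cV_{k,i+1})$. Such a class is unique up to a scalar, and the convolution exists and is unique up to isomorphism.
\end{thm}

A convolution here is a filtered bundle with graded pieces $\cV_{k,i}$, starting from the subbundle $\cV_{k,n_k^+}$, in which neighbouring pieces form the extensions given by the differentials.

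We define spinor bundles $\cS^d$ in \S\ref{sec:con} and prove generation in \S\ref{sec:gen}. In \S\ref{sec:van} we deduce Ext vanishing from a free resolution of length four, whose weights lie in a short interval. In \S\ref{sec:id} we show that $\cS^{N-3+k}$ is Tseu's $\cE_k$ and that the collection is self-dual up to a twist, which gives the remaining Ext groups. Only the classical results recalled in \S\ref{sec:pre} are assumed. The other theorems of \cite{Tseu}, on the flop, Koszulity and canonical bases, are not treated here.

Several ingredients come from earlier work. Spinor bundles on orthogonal Grassmannians and their duals are studied by Kuznetsov \cite[\S6]{Kuz}. Our modules $M^d$ are hyperplane sections of the Littlewood spinor modules of Sam and Weyman, and Lemma~\ref{lem:res} amounts to the rank two case of their resolution \cite[\S4]{SaW}; we prove it directly. Lemma~\ref{lem:window} is a standard window argument, as in \cite{BLV,DS}. Generation is reduced to Kapranov's collection as in \cite[\S3.2]{Tseu}, and Lemma~\ref{lem:inv} and Remark~\ref{rmk:unique} are versions of \cite[Lemma 3.2]{Tseu}. Self-duality for $N=4$ was noticed in \cite{SuW}. What we add is the identification of the $\cE_k$ with spinor bundles and the vanishing argument of \S\ref{sec:van}.

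\section{Preliminaries}\label{sec:pre}
For $N=2$, the variety $X$ is a point and $\cE=L^{-1}$. From now on $N\ge3$.

\subsection{Quiver varieties}
We also write $V$ for a vector space with basis $v_1,v_2$, and $L$ for $\ext2V$, with basis $\omega=v_1\wedge v_2$. Put
\[
\bA=\Hom(V,W)\oplus\Hom(W,V)\ni(a,b),\qquad R=\bC[\bA],
\]
and let $Z\subset\bA$ be the subscheme $ba=0$. Where $a$ has rank $2$, $1$ or $0$, the locus $Z$ has codimension $4$, $N+1$ or $2N$. Hence $Z$ is a complete intersection of codimension $4$.

Let $\bA^\circ$ be the open set where $a$ is injective. Its complement has codimension $N-1\ge2$. The quotient $Y=\bA^\circ/\GL(V)$ is the total space of $\Hom(W,V)$ over $\Gr$, and $X\subset Y$ is the subbundle $ba=0$. Thus a $\GL(V)$-equivariant module over $R$ gives a sheaf on $Y$, and one over $\bC[Z]$ gives a sheaf on $X$. The group $\bC^\times$ acts by dilating $\bA$.

We take weights for the diagonal torus of $\GL(V)$, so that $v_1$ and $v_2$ have weights $(1,0)$ and $(0,1)$. The variables of $R$ are the coordinates of the vectors $a_i=a(v_i)$ and of the covectors $b_i=v_i^\vee\circ b$. Their weights are
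\begin{equation}\label{eq:wt}
a_1\colon(1,0),\qquad a_2\colon(0,1),\qquad b_1\colon(-1,0),\qquad b_2\colon(0,-1).
\end{equation}
The raising operator $e=v_1\otimes v_2^\vee\in\mathfrak{gl}(V)$ kills the coordinates of $a_1$ and $b_2$.

\subsection{Homogeneous bundles}
For integers $\la_1\ge\la_2$ we have $\bS^\la V=\Sym^{\la_1-\la_2}V\otimes L^{\la_2}$. We use the formulas of Pieri and Cauchy \cite[\S2.3]{Wey} and Bott's theorem \cite[\S4.1]{Wey}. The latter says that $\bS^\alpha V^\vee\otimes\bS^\beta Q^\vee$ has no cohomology on $\Gr$ if the sequence $(\alpha,\beta)+(N-1,\dots,1,0)$ has a repeated entry. Otherwise the cohomology lies in one degree, the number of pairs of entries that are in increasing order. In particular,
\begin{equation}\label{eq:bott}
H^{>0}(\Gr,\bS^\nu V)=0\quad\text{if }\nu_1\le n.
\end{equation}
Also, every endomorphism of $\bS^\la V$ or $\ext jQ$ on $\Gr$ is a scalar, since a summand with $|\alpha|=|\beta|=0$ has sections only if $\alpha=0$ and $\beta=0$.

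Let $\cF$ be the bundle on $\Gr$ attached to a representation $F$ of the Levi subgroup $\GL(V)\times\GL(Q)$, and let $T=V^\vee\otimes Q$ be the tangent representation. Then
\begin{equation}\label{eq:lie}
H^i(\Gr,\cF)^G=(\ext iT\otimes F)^{\GL(V)\times\GL(Q)}.
\end{equation}
This is Bott's formula in terms of Lie algebra cohomology \cite{Bott}; the nilradical $T^\vee$ is abelian and acts trivially on $F$.

The bundles $\bS^\la V$ with $0\le\la_2\le\la_1\le n$ generate $\Db(\Gr)$ \cite{Kap}. As $X\to\Gr$ is affine, their pullbacks have zero right orthogonal in the derived category of quasi-coherent sheaves. They therefore generate $\Db(X)$ by \cite[\S\S2--3]{BVdB}.

\subsection{Resolutions}
The criterion of Buchsbaum and Eisenbud \cite{BE} has the following consequence. If a complex $0\to F_4\to\dots\to F_0\to0$ of finite free $R$-modules is exact at every point of $\bA\setminus Z$, then it is a resolution of its zeroth homology.

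\begin{lem}\label{lem:window}
Let $M$ be a $\GL(V)$-equivariant $\bC[Z]$-module, with sheaf $\cM$ on $X$. Suppose that $M$ has a finite equivariant free resolution $U_\bullet\otimes R$, where the weights of the representations $U_i$ have both coordinates at most $n$. Then for all $\la_1\ge\la_2\ge0$,
\[
\Ext_X^{>0}(\bS^\la V,\cM)=0,\qquad\Hom_X(\bS^\la V,\cM)=\Hom_{\GL(V)}(\bS^\la V,M).
\]
\end{lem}

\begin{proof}
On $Y$, the sheaf $\bS^\la V^\vee\otimes\cM$ is resolved by the bundles $\bS^\la V^\vee\otimes U_i$. Their direct images on $\Gr$ are $\bS^\la V^\vee\otimes U_i\otimes\Sym(W\otimes V^\vee)$. These are sums of bundles $\bS^\nu V$ with $\nu_1\le n$, so they have no higher cohomology by \eqref{eq:bott}. Their global sections are $(\bS^\la V^\vee\otimes U_i\otimes R)^{\GL(V)}$, because $\bA\setminus\bA^\circ$ has codimension at least two. Since taking invariants is exact, the lemma follows.
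\end{proof}

\section{Tilting bundle}

\subsection{The construction}\label{sec:con}
For $d\in\bZ$, consider the representation
\[
\Sigma^d=\bigoplus_{2p+j=d}L^p\otimes\ext jW\qquad(p\in\bZ,\ 0\le j\le N)
\]
of $\GL(V)\times G$. It has dimension $2^{N-1}$, and $L\otimes\Sigma^d=\Sigma^{d+2}$. For $v\in V$, let $\iota_{v\wedge b}$ be contraction with the $L$-valued covector $w\mapsto v\wedge b(w)$. Define
\[
\gamma_v=a(v)\wedge(-)+\iota_{v\wedge b}\colon\ \Sigma^d\otimes R\longrightarrow\Sigma^{d+1}\otimes R,
\]
and abbreviate $\gamma_{v_i}$ to $\gamma_i$. The square $\gamma_v^2$ is multiplication by
\[
q(v)=v\wedge ba(v)\in L\otimes R.
\]
The three coefficients of the quadratic form $q$ span the entries of the traceless part of $ba$. Together with $\tr(ba)$, they generate the ideal of $Z$.

\begin{defn}
Let $\gamma(v\otimes s)=\gamma_vs$, and put
\[
M^d=\coker\bigl(\gamma\colon V\otimes\Sigma^{d-1}\otimes\bC[Z]\longrightarrow\Sigma^d\otimes\bC[Z]\bigr).
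\]
The \emph{spinor bundle} $\cS^d$ is the corresponding sheaf on $X$.
\end{defn}

The map $\gamma$ is equivariant and linear in $(a,b)$. So $M^d$ is a graded module, with $\Sigma^d$ as its degree zero part, and $\cS^d$ is $G\times\bC^\times$-equivariant. Clearly $L\otimes\cS^d=\cS^{d+2}$.

We need two resolutions, one on $X$ and one on $\bA$. On $X$, put
\[
P_r=\Sym^rV\otimes\Sigma^{d-r},\qquad\delta(v^r\otimes s)=v^{r-1}\otimes\gamma_vs,
\]
where $\delta$ is extended by polarization. This is a complex because $\gamma_v^2=0$ on $Z$, and $H_0(P_\bullet)=\cS^d$. The summands involving $L^{p'}$ with $p'\ge p$ form a subcomplex $F^pP_\bullet$.

\begin{lem}\label{lem:fil}
The sheaf $\cS^d$ is a vector bundle with a finite equivariant decreasing filtration $F^p\cS^d$ whose graded pieces are
\[
\cV_p:=L^p\otimes\ext{d-2p}Q.
\]
If $d\ge n$, it has the finite resolution $F^0P_\bullet$, with terms
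\[
F^0P_r=\bigoplus_{\la_2\ge0,\ \la_1-\la_2=r}\bS^\la V\otimes\ext{d-|\la|}W.
\]
\end{lem}

\begin{proof}
Put $j=d-2p$. Up to nonzero scalars in the differentials, $F^pP_\bullet/F^{p+1}P_\bullet$ is $L^p$ tensored with the Koszul resolution
\begin{equation}\label{eq:kos}
0\longrightarrow\Sym^jV\longrightarrow\cdots\longrightarrow V\otimes\ext{j-1}W\longrightarrow\ext jW
\end{equation}
of $\ext jQ$. The filtration of each $P_r$ is finite. Hence all $F^pP_\bullet$ and $P_\bullet/F^pP_\bullet$ have homology only in degree zero, and $F^p\cS^d:=H_0(F^pP_\bullet)$ is the required filtration. If $d\ge n$, then $\cV_p=0$ for $p<0$, so $F^0\cS^d=\cS^d$.
\end{proof}

For $d=N-3+k$, the nonzero pieces $\cV_{k+i}$ are exactly the bundles $\cV_{k,i}$ of Theorem~\ref{thm:main}. We will see in \S\ref{sec:id} that $\cE_k\cong\cS^{N-3+k}$. Accordingly, we study the following bundle, which will turn out to be $L\otimes\cE$:
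\begin{equation}\label{eq:E}
\cE'=\bigoplus_{0\le\la_2\le\la_1\le n-1}\bS^\la V\ \oplus\ \bigoplus_{d=n}^{2n}\cS^d.
\end{equation}

\begin{lem}\label{lem:res}
The module $M^d$ has a finite equivariant free resolution $U_\bullet\otimes R$ in which $U_0=\Sigma^d$ and every $U_i$ is a sum of copies of $\Sigma^d$ and $V\otimes\Sigma^{d-1}$. Consequently each coordinate $\mu$ of a weight of $U_i$ satisfies
\begin{equation}\label{eq:bound}
d-N-\min(i,1)\ \le\ 2\mu\ \le\ d+\min(i,1).
\end{equation}
\end{lem}

\begin{proof}
Consider the following equivariant maps of free $R$-modules, with the factors $R$ omitted:
\[
0\longrightarrow L^2\otimes\Sigma^{d-4}\xrightarrow{\ \kappa\ }L\otimes V\otimes\Sigma^{d-3}\xrightarrow{\ \phi\ }V\otimes\Sigma^{d-1}\xrightarrow{\ \gamma\ }\Sigma^d\longrightarrow0,
\]
\begin{align*}
\kappa(\omega^2\otimes s)&=\omega\otimes(v_1\otimes\gamma_2s-v_2\otimes\gamma_1s),\\
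\phi(\omega\otimes v\otimes s)&=v_1\otimes\gamma_v\gamma_2s-v_2\otimes\gamma_v\gamma_1s.
\end{align*}
Every component of $\gamma\phi$ and $\phi\kappa$ is $\pm[\gamma_1^2,\gamma_2]$ or $\pm[\gamma_2^2,\gamma_1]$. These vanish because $\gamma_i^2=q(v_i)$ is central, so we have a complex.

At a point of $\bA$ where $q\ne0$, choose the basis of $V$ so that $q(v_1)\ne0$. Then $\gamma_1$ is invertible, and each of the three maps has rank at least $D=2^{N-1}$. The terms have ranks $D,2D,2D,D$, so the complex is exact at this point.

Let $U_\bullet\otimes R$ be the cone of multiplication by $\tr(ba)$ on this complex. It has length four and is exact at every point outside $Z$. It therefore resolves $\coker(\gamma)/\tr(ba)$. This module is $M^d$, since the coefficients of $q(v)=\gamma_v^2$ already kill $\coker(\gamma)$. Finally, the weights of $\Sigma^d$ are $(p,p)$ with $d-N\le2p\le d$, which gives \eqref{eq:bound}.
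\end{proof}

\subsection{Generation}\label{sec:gen}

\begin{lem}\label{lem:gen}
The bundle $\cE'$ generates $\Db(X)$.
\end{lem}

\begin{proof}
Let $\cD$ be the thick subcategory generated by the Schur functors in \eqref{eq:E}. Fix $n\le d\le2n$ and a nonzero piece $\cV_p=L^p\otimes\ext jQ$ of $\cS^d$. From $2p+j=d$ and $0\le j\le n$ we get $0\le p\le n$.

By \eqref{eq:kos}, $\cV_p$ has a left resolution by copies of $\bS^{(p+r,p)}V$ with $0\le r\le j$, and the term for $r=j$ is a single copy. Since $\ext jQ\cong L^{-1}\otimes\ext{n-j}Q^\vee$, the dual of \eqref{eq:kos} gives a right resolution by copies of $\bS^{(p-1,p-1-r)}V$ with $0\le r\le n-j$.

The first resolution shows that $\cV_p\in\cD$ if $p+j<n$, and the second shows it if $p+j>n$. Exactly one piece has $p+j=n$, namely $p=d-n$. For this piece the first resolution gives
\[
\cS^d\cong\bS^{(n,d-n)}V[2n-d]\quad\text{in }\Db(X)/\cD.
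\]
As $d$ runs from $n$ to $2n$, we obtain all members of Kapranov's collection that are missing from \eqref{eq:E}.
\end{proof}

\subsection{Ext vanishing}\label{sec:van}

\begin{lem}\label{lem:van1}
The conclusions of Lemma~\ref{lem:window} hold for $M=\bS^\nu V\otimes\bC[Z]$ with $\nu_1\le n-1$, and for $M=M^d$ with $d\le2n$. In particular, $\Ext^{>0}(\bS^\la V,\cE')=0$ whenever $\la_2\ge0$.
\end{lem}

\begin{proof}
The first module has the Koszul resolution $\bS^\nu V\otimes\ext\bullet\mathfrak{gl}(V)\otimes R$, and the weights of $\ext\bullet\mathfrak{gl}(V)$ have coordinates at most $1$. For the second, \eqref{eq:bound} gives $2\mu\le2n+1$, so $\mu\le n$.
\end{proof}

\begin{prop}\label{prop:van2}
If $d\ge n$ and $d'\le2n$, then $\Ext^{>0}(\cS^d,\cS^{d'})=0$.
\end{prop}

\begin{proof}
Put $M=M^{d'}$, with weight spaces $M_\la$ and with the resolution $U_\bullet\otimes R$ of Lemma~\ref{lem:res}. Let $F^0P_\bullet$ be the resolution of $\cS^d$ from Lemma~\ref{lem:fil}. By Lemma~\ref{lem:van1}, the groups $\Ext^r(\cS^d,\cS^{d'})$ are the cohomology of $K^\bullet=\Hom_X(F^0P_\bullet,\cS^{d'})$, and
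\begin{equation}\label{eq:K}
K^r=\bigoplus_{\la_2\ge0,\ \la_1-\la_2=r}\Hom_{\GL(V)}\bigl(\bS^\la V\otimes\ext{d-|\la|}W,\,M\bigr).
\end{equation}
An equivariant map $\bS^\la V\to M$ is the same as a vector of $M_\la$ killed by $e$, namely the image of $v_1^r\otimes\omega^{\la_2}$. We first drop both this condition on $e$ and the restrictions on $\la$. For every $\la\in\bZ^2$, put
\[
C_\la=\Hom\bigl(\ext{d-|\la|}W,\,M_\la\bigr),\qquad\text{in degree }r=\la_1-\la_2.
\]
Extending $f\in C_\la$ linearly over $R$, define
\begin{align*}
\partial_a&\colon C_\la\longrightarrow C_{\la+(1,0)},&(\partial_af)(\xi)&=f(a_1\wedge\xi),\\
\partial_b&\colon C_\la\longrightarrow C_{\la-(0,1)},&(\partial_bf)(\xi)&=f(\iota_{b_2}\xi).
\end{align*}
Both maps square to zero. They anticommute, because $b_2(a_1)$ is an entry of $ba$ and so kills $M$. We obtain a double complex with finitely many nonzero terms in each degree. Let $C$ be its total complex, with differential $\partial=\partial_a+\partial_b$.

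\begin{clm}
The differential $\partial_a$ is exact at $C_\la$ if $r>d'-d$, and also if $\la_2<0$. The differential $\partial_b$ is exact at $C_\la$ if $r>d-d'$.
\end{clm}

\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{}
Put $l=d-|\la|$; we may assume $0\le l\le N$. The map $\partial_a$ is the Koszul differential on $M$ for the $N$ coordinates of $a_1$. Its homology at $C_\la$ is therefore the part of $\Tor^R_l(M,R/(a_1))$ of weight $(\la_1+l,\la_2)$. This Tor group is a subquotient of $U_l\otimes R/(a_1)$. By \eqref{eq:wt} and \eqref{eq:bound}, all its weights have first coordinate at most $(d'+\min(l,1))/2$. On the other hand,
\[
\la_1+l=\frac{d+l+r}2=d-\la_2.
\]
This exceeds the bound if $r>d'-d$. It also does so if $\la_2<0$, since then $d-\la_2\ge n+1>(d'+1)/2$.

Similarly, $\partial_b$ is the Koszul differential for the coordinates of $b_2$, with $C_\la$ in homological degree $m=N-l$. Its homology at $C_\la$ is the part of $\Tor^R_m(M,R/(b_2))$ of weight $(\la_1,\la_2-m)$. All weights of $U_m\otimes R/(b_2)$ have second coordinate at least $(d'-N-m)/2$, whereas
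\[
\la_2-m=\frac{d-N-m-r}2.
\]
This is below the bound if $r>d-d'$.
\end{proof}

In every degree $r\ge1$, the claim shows that $\partial_a$ is exact if $d\ge d'$, and that $\partial_b$ is exact if $d\le d'$. In either case $H^r(C)=0$. For $c\le0$, the terms with $\la_2<c$ form a subcomplex, which is acyclic because $\partial_a$ is exact on it. The quotient $C_{\ge c}$ by this subcomplex thus satisfies
\begin{equation}\label{eq:C}
H^r(C_{\ge c})=0\qquad(r\ge1,\ c\le0).
\end{equation}

We now restore the condition on $e$. This operator raises weights by $(1,-1)$ and commutes with $\partial_a$ and $\partial_b$. It gives a map of complexes
\[
e\colon C_{\ge0}^\bullet\longrightarrow C_{\ge-1}^{\bullet+2}.
\]
Its kernel is the complex $K^\bullet$, since $\delta(v_1^r\otimes s)=v_1^{r-1}\otimes\gamma_1s$ and $\gamma_1=a_1\wedge(-)+\omega\,\iota_{b_2}$. It is surjective on $C_{\ge0}^r$ for $r\ge-1$, because $M$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules.

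Let $f\in K^r$ be a cocycle with $r\ge1$. By \eqref{eq:C}, we have $f=\partial g$ with $g\in C_{\ge0}^{r-1}$. Then $eg\in C_{\ge-1}^{r+1}$ is a cocycle, hence a coboundary by \eqref{eq:C}. By surjectivity, $eg=\partial(eh)$ for some $h\in C_{\ge0}^{r-2}$. So $g-\partial h$ lies in $K^{r-1}$ and has differential $f$.
\end{proof}

\subsection{Extension classes}\label{sec:id}
Fix $d$, and keep the notation $\cV_p$ of Lemma~\ref{lem:fil}.

\begin{lem}\label{lem:inv}
Suppose that $\cV_p$ and $\cV_{p+s}$ are nonzero. If $s\ge2$, then $\Ext_X^\bullet(\cV_p,\cV_{p+s})^G=0$. If $s=1$, then $\Ext_X^1(\cV_p,\cV_{p+1})^G\cong\bC$.
\end{lem}

\begin{proof}
Put $j=d-2p$. The direct image of $\cO_X$ on $\Gr$ is $\Sym T$, so \eqref{eq:lie} gives
\[
\Ext^i_X(\cV_p,\cV_{p+s})^G=\bigoplus_m\Hom_{\GL(V)\times\GL(Q)}\bigl(L^{-s}\otimes\ext jQ,\ \ext iT\otimes\Sym^mT\otimes\ext{j-2s}Q\bigr).
\]
Only $m=2s-i$ contributes. Expand $\ext iT$ and $\Sym^mT$ by Cauchy's formulas. A product of polynomial Schur functors of $Q$ contains $\ext jQ$ only if every factor is an exterior power, and then it contains it once. So only the summands $\Sym^iV^\vee\otimes\ext iQ$ and $\ext mV^\vee\otimes\ext mQ$ matter, and the group equals
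\[
\Hom_{\GL(V)}\bigl(L^{-s},\ \Sym^iV^\vee\otimes\ext{2s-i}V^\vee\bigr).
\]
This vanishes unless $0\le2s-i\le2$. For $s\ge2$ we then have $i\ge2$, and the target has no one-dimensional summand. For $s=i=1$ we get $\Hom_{\GL(V)}(L^{-1},V^\vee\otimes V^\vee)=\bC$.
\end{proof}

When $\cV_p$ and $\cV_{p+1}$ are nonzero, let $\epsilon_p\in\Ext^1(\cV_p,\cV_{p+1})^G$ be the class of $F^p\cS^d/F^{p+2}\cS^d$.

\begin{prop}\label{prop:id}
Let $d\in\bZ$.
\begin{enumerate}
\item All the classes $\epsilon_p$ are nonzero.
\item A $G$-equivariant filtered bundle with the graded pieces $\cV_p$, in the same order, is isomorphic to $\cS^d$ if its neighbouring pieces form nonsplit extensions.
\item $(\cS^d)^\vee\otimes\det W\cong\cS^{N-d}$.
\item $\cS^d$ is indecomposable, even as a non-equivariant bundle.
\end{enumerate}
\end{prop}

\begin{proof}
After twisting by a power of $L$, we may assume $n\le d\le2n$.

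(1) Put $\mathcal A=F^{p+1}\cS^d$ and $\mathcal B=\cS^d/\mathcal A$. By Lemma~\ref{lem:inv}, only the neighbouring pieces contribute to the invariant extensions of $\mathcal B$ by $\mathcal A$. Hence
\[
\Ext^1(\mathcal B,\mathcal A)^G\cong\Ext^1(\cV_p,\cV_{p+1})^G\cong\bC,
\]
and the class of $\cS^d$ corresponds to $\epsilon_p$. If $\epsilon_p=0$, then $\cS^d\cong\mathcal A\oplus\mathcal B$, so $\Ext^1(\cS^d,\cS^d)\ne0$. This contradicts Proposition~\ref{prop:van2}.

(2) We match the two filtrations by descending induction on $p$. By Lemma~\ref{lem:inv}, the space $\Ext^1(\cV_p,F^{p+1}\cS^d)^G$ maps isomorphically to the line $\Ext^1(\cV_p,\cV_{p+1})^G$. Both bundles give nonzero elements of it, and these agree after rescaling $\cV_p$.

(3) The dual of the piece $L^p\otimes\ext jQ$, tensored with $\det W$, is $L^{1-p}\otimes\ext{n-j}Q$. Here $2(1-p)+(n-j)=N-d$. So $(\cS^d)^\vee\otimes\det W$ has the same pieces as $\cS^{N-d}$, in the same order. Its extension classes are nonzero by (1), and (2) applies.

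(4) The $\bC^\times$-action grades the algebra $\End(\cS^d)$. By \eqref{eq:K}, it is a graded subspace of
\[
K^0=\bigoplus_{p\ge0}\Hom_{\GL(V)}\bigl(L^p\otimes\ext{d-2p}W,\,M^d\bigr).
\]
So it has no negative degrees, and an element of degree zero is induced by constant endomorphisms of the spaces $L^p\otimes\ext{d-2p}W$. Such an element preserves the filtration. It acts on $\cV_p$ by an endomorphism pulled back from $\Gr$, that is, by a scalar $c_p$. Since $c_{p+1}\epsilon_p=c_p\epsilon_p$, all these scalars are equal by (1). Thus every element of degree zero is a scalar plus a nilpotent, and the only idempotents of degree zero are $0$ and $1$. In a non-negatively graded ring, an idempotent with constant term $0$ or $1$ equals its constant term. Hence $\cS^d$ is indecomposable.
\end{proof}

\begin{rmk}\label{rmk:unique}
Part (2) remains true for a filtered bundle that is not assumed equivariant, provided its neighbouring classes are nonzero multiples of the $\epsilon_p$. The same induction works once we know that $\Ext^1_X(\cV_p,\cV_{p+s})=0$ for $s\ge2$. To see this, put $j=d-2p$. The group is a sum of terms $H^1(\Gr,\bS^\alpha V^\vee\otimes\bS^\beta Q^\vee)$, where $\bS^\beta Q^\vee$ occurs in $\ext jQ^\vee\otimes\ext{j-2s}Q\otimes\bS^\nu Q$ for a partition $\nu$ with at most two rows. By Pieri's formula, the entries of $\beta$ are at most $1$, and at least $2s-2\ge2$ of them equal $1$. Thus $\beta_1=\beta_2$, while Bott's theorem requires $\beta_1>\beta_2$ for a nonzero $H^1$.
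\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:inv}, the invariant differentials exist and are unique up to scalars. By Lemma~\ref{lem:fil} and Proposition~\ref{prop:id}(1), the bundle $\cS^{N-3+k}$ is a convolution of the resulting complex. It is the only one, by Proposition~\ref{prop:id}(2) and Remark~\ref{rmk:unique}. Hence $\cE_k\cong\cS^{N-3+k}$ and $L\otimes\cE\cong\cE'$.

The number of summands is $\binom{n+1}2+n+1=\binom N2$, and all of them are $G\times\bC^\times$-equivariant. The $\cE_k$ are indecomposable by Proposition~\ref{prop:id}(4). So are the $\cE_\la$, since their restrictions to the zero section have only scalar endomorphisms.

The bundle $\cE'$ generates $\Db(X)$ by Lemma~\ref{lem:gen}. Lemma~\ref{lem:van1} and Proposition~\ref{prop:van2} show that all higher extensions between its summands vanish, except possibly $\Ext^{>0}(\cS^d,\bS^\la V)$. By Proposition~\ref{prop:id}(3), the duality $\cF\mapsto\cF^\vee\otimes L^{n-1}$ gives
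\[
\Ext^{>0}(\cS^d,\bS^\la V)\cong\Ext^{>0}\bigl(\bS^{(n-1-\la_2,\,n-1-\la_1)}V,\ \cS^{3n-d}\bigr).
\]
Here $n-1-\la_1\ge0$ and $3n-d\le2n$, so the right side vanishes by Lemma~\ref{lem:van1}. Thus $\cE'$ is tilting, and so is $\cE$.
\end{proof}

\begin{rmk}
Our $\bC^\times$-structure agrees with that of \cite[Theorem 3.1]{Tseu} up to an overall shift. We grade $Q$ as a quotient of $W\otimes\cO_X$, so the quotient bundle used there is our $Q\langle1\rangle$. The shifted pieces in that theorem are then our $\cV_{k,i}\langle-1\rangle$, for all $i$.
\end{rmk}

\end{document}
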